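\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bfseries\large OPTIMAL RATES AND EDGEWORTH EXPANSIONS\\ FOR CENTRED SUBGRAPH COUNTS}
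\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the accuracy of the multivariate normal approximation of weighted centred counts of connected subgraphs in dense random graphs with independent vertex labels. If the smallest graph counted has $k$ vertices, the joint distribution has an Edgeworth expansion with remainder $O(n^{-k/2})$, uniformly over convex sets. No Cram\'er condition is needed, and the remainder cannot be improved. Up to this remainder, the convex set and Wasserstein distances to the normal distribution are of the same order as the largest cumulant of orders $3,\dots,k+1$. In particular, the convex set bound of Kaur and R\"ollin improves to the optimal $n^{-1/2}$. We also characterise the families of graphs for which the rate is $n^{-1}$ or better, and show that every rate $n^{-k/2}$ occurs.
\end{abstract}

\section{Introduction}

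The theory of dense graph limits of \citet{LS} provides a law of large numbers for the subgraph densities of a graph sampled from a graphon. The fluctuations around this limit are built from \emph{centred} subgraph counts, in which each edge indicator is replaced by its deviation from the connection probability. For connected graphs these counts are asymptotically Gaussian by the work of \citet{JN} and \citet{Ja}; see \citet{BCJ} and \citet{CDB} for the consequences for ordinary counts.

\citet{KR} made the joint convergence quantitative, allowing for weights and for vertex labels that are not identically distributed. Let $p$ be an odd integer that is at least the number of vertices of every graph counted. Their Theorem~3.1 gives the rate $n^{-1/2}$ for test functions with $p+2$ bounded derivatives, and the rate $n^{-1/(2(p+2))}$ in the convex set distance. They did not expect the second rate to be optimal.

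Sharper results are known in special situations. For a \emph{single} generalised $U$-statistic with a symmetric kernel and identically distributed arguments, \citet{Zh} proved a Kolmogorov bound of order $n^{-1/2}$. He obtained the order $n^{-1}$ if the kernel does not involve the labels and its principal graphs have no cut vertex. \citet{FR} treated a bivariate statistic for constant graphons, and \citet{LP} applied the method of cumulants to generalised $U$-statistics. General convex set bounds are due to \citet{KP} and, for statistics with a dominating linear part, to \citet{CYZ}. Edgeworth expansions were given by \citet{ZX} for non-degenerate network moments and by \citet{Is} for the ordinary triangle count. Finally, for unweighted counts in the Erd\H{o}s--R\'enyi graph, \citet{SS} and \citet{SSZ} proved local limit theorems with error $n^{-1/2+\eps}$.

In this article we find the true rate in the multivariate, weighted and inhomogeneous setting. It is never worse than $n^{-1/2}$, but it is often much better, and an Edgeworth expansion shows why. We use characteristic functions rather than Stein's method. At low frequencies we follow the cumulant method of \citet{SaSt}. At high frequencies we use two ideas from \citet{Be} and \citet{SS}: decoupling, and Taylor expansion of a small nonlinear remainder. The new ingredient is a single decoupling scheme that covers all frequencies up to the lattice scale and needs nothing from the weights beyond moment bounds and a lower bound on the variance.

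\subsection{Rates of convergence --- an example}

Consider the Erd\H{o}s--R\'enyi graph $\G(n,1/2)$ and the six centred counts that \citet{KR} use in their data analysis. For each of them separately, Table~\ref{tab} compares the earlier upper bounds on the convex set distance with its exact order.

\begin{table}[h]\centering\small
\begin{tabular}{lcccccc}
\toprule
 & edge & two-star & triangle & three-path & three-star & four-cycle\\
\midrule
\citet{KR} & $1/10$ & $1/10$ & $1/10$ & $1/14$ & $1/14$ & $1/14$\\
\citet{Zh} & $1$ & $1/2$ & $1$ & $1/2$ & $1/2$ & $1$\\
Exact order & $1$ & $1/2$ & $3/2$ & $1$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{\label{tab}Exponents $\alpha$ in the rate $n^{-\alpha}$. The last row is proved in Section~\ref{sec6}.}
\end{table}

Two effects compete here. A count on $k$ vertices lives on a lattice of span of order $n^{-k/2}$, and this determines the rate for the edge and the triangle. In the other four cases the third or fourth cumulant is larger than the span and determines the rate.

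\subsection{Summary of main findings}

Theorem~\ref{thm1} shows that these are the only two effects, for any finite family of connected graphs and any weights. If the smallest graph has $k$ vertices, an Edgeworth expansion holds on convex sets with remainder $O(n^{-k/2})$. After each coordinate is blurred at its own lattice scale, the expansion holds to \emph{all} orders, in total variation and for densities.

The rate can therefore be read off from the graphs. For $k\ge2$, the order $n^{-1/2}$ can only occur if three of the graphs fit together around one vertex (Corollary~\ref{cor1}). Otherwise the rate is at most $n^{-1}$, even with random labels. For complete graphs in $\G(n,1/2)$ it is exactly $n^{-k/2}$ (Corollary~\ref{cor2}).

We do not track the dependence of the constants on the dimension or on the size of the graphs. Our moment assumptions are weaker than the boundedness assumed by \citet{KR}, but stronger than the four moments of \citet{Zh}.

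\subsection{Statistical applications}

Tests of a specified model that use the sum of squares or the largest modulus of several standardised centred counts have symmetric convex acceptance regions. The first Edgeworth correction is an odd function and integrates to zero over such a region. Hence, if all graphs have at least two vertices, the level of these tests is correct up to $O(n^{-1})$, whichever graphs are used.

\section{Centred subgraph counts and generalised $U$-statistics}

\subsection{Orthogonal sums over connected patterns}

A \emph{site} is a non-empty subset of $[n]=\{1,\dots,n\}$. Let $(\xi_\sigma)$ be independent random elements indexed by the sites, not necessarily identically distributed, and let $\E_\sigma$ denote integration over $\xi_\sigma$ alone. A \emph{pattern} $H$ is a non-empty set of sites. We write $V(H)$ for the union of its sites and $v(H)$ for the size of $V(H)$. A pattern is \emph{connected} if any two of its sites are joined by a chain of its sites in which consecutive members intersect. A function $f_H$ of $(\xi_\sigma)_{\sigma\in H}$ is \emph{canonical} if $\E_\sigma f_H=0$ for all $\sigma\in H$. Canonical functions of different patterns are orthogonal.

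Fix positive integers $k_1,\dots,k_d$, and put
\[
k=\min_i k_i,\qquad K=\max_i k_i .
\]
Let $\cH$ be the set of connected patterns with at most $K$ vertices. We consider vectors $W=(W_1,\dots,W_d)$ of the form
\begin{equation}\label{W}
W_i=n^{-k_i/2}\sum_{H\in\cH:\,v(H)=k_i}f_{i,H},\qquad \|f_{i,H}\|_q\le B_q\quad\text{for all $q\ge1$},
\end{equation}
where the $f_{i,H}$ are canonical and may depend on $n$, but the finite numbers $B_q$ do not.

\subsection{Application to centred subgraph counts}

Let $U=(U_v)_{v\in[n]}$ be independent labels. Given $U$, let the edge variables $Y_{vw}=Y_{wv}$ be independent, with the law of $Y_{vw}$ depending only on $(U_v,U_w)$. The last condition is automatic for edge indicators sampled from a graphon $\kappa$. For weighted edges it cannot be omitted: if $U_1$ governed all conditional variances, the limit would be a mixture of normal distributions.

Put $\hat Y_{vw}=Y_{vw}-\E\{Y_{vw}\mid U\}$, which is $Y_{vw}-\kappa(U_v,U_w)$ in the graphon model. For connected graphs $F_i$ on $[k_i]$, define
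\begin{equation}\label{count}
W_i=n^{-k_i/2}\sum_{a}\omega_{i,a}(U_{a_1},\dots,U_{a_{k_i}})\prod_{vw\in E(F_i)}\hat Y_{a_va_w},
\end{equation}
where $a$ runs over the injective maps $[k_i]\to[n]$. If $k_i=1$, we require the weights $\omega_{i,a}(U_{a_1})$ to be centred. We assume that each moment of the weights and of the edge variables is bounded uniformly in $n$ and in the indices. We call the counts \emph{unweighted} if $\omega_{i,a}\equiv1$. The statistics of \citet{KR} arise when $\omega_{i,a}$ is a bounded multiple of $\phi_i(a/n)\psi_i(U_a)$ for increasing $a$ (centred if $k_i=1$) and zero otherwise.

\begin{lemma}\label{rep}
The vector \eqref{count} has the distribution of a vector of the form \eqref{W}.
\end{lemma}

\begin{proof}
Let $\xi_{\{v\}}=U_v$, let $\xi_{\{v,w\}}$ be uniform on $[0,1]$, and realise $Y_{vw}$ as the conditional quantile at $\xi_{\{v,w\}}$. Then $\E_{\{v,w\}}\hat Y_{vw}=0$. Apply the identity operator $\prod_v(\E_{\{a_v\}}+(1-\E_{\{a_v\}}))$ to a summand of \eqref{count} and expand. Each term is canonical for the pattern consisting of the edges of $a(F_i)$ and the singletons at which $1-\E_{\{a_v\}}$ was chosen. This pattern is connected and has $k_i$ vertices, unless $k_i=1$ and the term is the vanishing mean. Each pattern arises from at most $K!$ maps $a$, and the moment bounds follow from the inequalities of H\"older and Jensen.
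\end{proof}

\subsection{Cumulants and Edgeworth measures}

Let $\Sigma=\Var W$, and let $\chi_r(t)$ be the $r$th cumulant of $t\cdot W$. This is a homogeneous polynomial of degree $r$ in $t$. Define polynomials $P_m$ by the formal identity
\[
\exp\Big(\sum_{r\ge3}w^{r-2}\frac{\chi_r(z)}{r!}\Big)=\sum_{m\ge0}w^mP_m(z),
\]
so that $P_0=1$, $P_1=\chi_3/6$ and $P_2=\chi_4/24+\chi_3^2/72$. For $s\ge1$, the \emph{Edgeworth measure} $\Psi_s$ is the signed measure with Fourier transform
\[
\hat\Psi_s(t)=e^{-t^\top\Sigma t/2}\sum_{m=0}^{s-1}P_m(\ii t).
\]
Thus $\Psi_1$ is the law of $Z\sim N(0,\Sigma)$, and $\Psi_s$ involves the cumulants up to order $s+1$.

\section{Main result}

\subsection{Edgeworth expansion and rate of Gaussian approximation}

Let $\mathcal K$ be the class of convex Borel sets in $\R^d$. We write $\delta$ for either of the distances
\[
d_c=\sup_{A\in\mathcal K}\big|\Prob[W\in A]-\Prob[Z\in A]\big|,\qquad
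d_W=\sup_{h\ 1\text{-Lipschitz}}\big|\E h(W)-\E h(Z)\big|.
\]
Put
\[
\gamma=\max_{3\le r\le k+1}\ \max_{|\theta|=1}|\chi_r(\theta)|,
\]
with $\gamma=0$ if $k=1$.

Fix a smooth even function $u\ge0$, $u\not\equiv0$, supported in $[-1/2,1/2]$. Let $\zeta_1,\dots,\zeta_d$ be independent with density proportional to $|\hat u|^2$. They have moments of all orders, and their characteristic function vanishes outside $[-1,1]$. For $b>0$, let $\nu_b$ be the law of $(b^{-1}n^{-k_i/2}\zeta_i)_{1\le i\le d}$.

\begin{theorem}\label{thm1}
Let $W$ be as in \eqref{W}, for instance a vector of centred subgraph counts \eqref{count}. Assume that the eigenvalues of $\Sigma$ are at least $\lambda_0>0$. Then the following hold, with positive constants that depend only on $d$, $K$, $\lambda_0$ and $(B_q)$.
\begin{enumerate}
\item[(i)] We have
\[
\sup_{A\in\mathcal K}\big|\Prob[W\in A]-\Psi_k(A)\big|\le Cn^{-k/2}.
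\]
\item[(ii)] We have $\gamma\le Cn^{-1/2}$ and
\[
c\gamma-Cn^{-k/2}\le\delta\le C\big(\gamma+n^{-k/2}\big).
\]
In particular, $d_c+d_W\le Cn^{-1/2}$.
\item[(iii)] There is a constant $b\in(0,1]$ such that, for every $s\ge1$, the density $\rho_s$ of $(\law(W)-\Psi_s)*\nu_b$ satisfies
\[
\sup_x|\rho_s(x)|+\int(1+|x|)\,|\rho_s(x)|\,dx\le C_sn^{-s/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Some condition on $\Sigma$ is necessary for any convex set bound. If $U_1$ is the only random label, then $n^{-1/2}\sum_v(\psi(U_v)-\E\psi(U_v))$ can take just two values, and $d_c\ge1/2$ for all $n$. Such a condition is therefore implicit in the convex set bound of \citet{KR}, although their bound for smooth functions does not need it.

For (i) and (ii) it is enough that the \emph{non-zero} eigenvalues are at least $\lambda_0$. Indeed, coordinates with different $k_i$ are uncorrelated, so we can pass to an orthonormal eigenbasis within each block, which preserves the form \eqref{W}, and discard the coordinates that vanish. In particular, no assumption is needed for the statistics of \citet{KR} with $\phi_i\equiv1$, identically distributed labels and edge indicators, since $\Sigma$ then does not depend on $n$.
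\end{remark}

\begin{remark}
The density of $\zeta_i$ is positive on $[-1,1]$. Hence (iii) gives
\[
\sup_{x\in\R^d}\Prob\big[|W_i-x_i|\le n^{-k_i/2}\text{ for all $i$}\big]\le Cn^{-(k_1+\dots+k_d)/2},
\]
and the pigeonhole principle gives a lower bound of the same order. Unlike the theorem of \citet{SSZ}, part (iii) does not identify point probabilities, which depend on the arithmetic of the weights.
\end{remark}

\subsection{Connection to the shape of the graphs}

Part (ii) is an analogue of the optimal fourth moment theorem of \citet{NP}, and it reduces the rate of convergence to a counting problem. For connected rooted graphs $R$ and $R'$, possibly consisting of the root alone, let $R\vee R'$ be their disjoint union with the two roots identified. Call a triple of graphs \emph{cyclic} if its members are isomorphic to
\[
R_1\vee R_2,\qquad R_2\vee R_3,\qquad R_3\vee R_1
\]
for some connected rooted graphs $R_1,R_2,R_3$.

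\begin{corollary}\label{cor1}
Let $W$ be as in \eqref{count} with $k\ge2$, and let the eigenvalues of $\Sigma$ be at least $\lambda_0$. If no triple from $F_1,\dots,F_d$, with repetitions allowed, is cyclic, then $\delta\le Cn^{-1}$. This applies if
\begin{enumerate}
\item[(a)] all $k_i$ are even; or
\item[(b)] no $F_i$ has a cut vertex; or
\item[(c)] all $F_i$ are isomorphic to one graph that is not of the form $R\vee R$.
\end{enumerate}
\end{corollary}

The next result shows that this criterion, and the remainder in Theorem~\ref{thm1}, are sharp.

\begin{corollary}\label{cor2}
Consider unweighted counts of pairwise non-isomorphic connected graphs $F_1,\dots,F_d$ with $k\ge2$ in $\G(n,p)$, where $p\in(0,1)$ is fixed and $n\to\infty$.
\begin{enumerate}
\item[(i)] If some triple of the $F_i$ is cyclic, then $\delta\asymp n^{-1/2}$.
\item[(ii)] If $d=1$, and $F_1$ has a cut vertex but is not of the form $R\vee R$, then $\delta\asymp n^{-1}$.
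\item[(iii)] If $p$ is rational, then $\delta\asymp\gamma+n^{-k/2}$, and the error in Theorem~\ref{thm1}(i) is of exact order $n^{-k/2}$.
\item[(iv)] If $p=1/2$ and all $F_i$ are complete, then $\delta\asymp n^{-k/2}$.
\end{enumerate}
\end{corollary}

\section{Abstract approximation theorem}

From now on, constants $c$ and $C$ may change from line to line and may also depend on fixed auxiliary parameters such as $s$, $r$, $q$, $M$ and $\eps$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-M})$ for every $M$. By adjusting the constants, we may assume that $n$ is large. Let
\[
\Pi_b=\{t\in\R^d:|t_i|\le bn^{k_i/2}\text{ for all $i$}\}.
\]
The following theorem does not use the form \eqref{W}. Its proof is a version of the classical smoothing argument; see \citet{BR}.

\begin{theorem}\label{thm2}
Let $W$ be a centred random vector whose covariance matrix has eigenvalues at least $\lambda_0$. Assume that, for some $b\in(0,1]$ and all $r\ge2$ and $s\ge1$,
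\begin{gather}
\max_{|\theta|=1}|\chi_r(\theta)|\le C_rn^{-(r-2)/2},\label{a1}\\
\int_{\Pi_b}\big|\E e^{\ii t\cdot W}-\hat\Psi_s(t)\big|\,dt\le C_sn^{-s/2}.\label{a2}
\end{gather}
Then (i)--(iii) of Theorem~\ref{thm1} hold.
\end{theorem}

\begin{proof}
By \eqref{a1}, every moment of $W$ is bounded, $\gamma\le Cn^{-1/2}$, and the coefficients of $P_m$ are $O(n^{-m/2})$. Let $\varphi_\Sigma$ be the $N(0,\Sigma)$ density. The $m$th term of $\Psi_s$ has density $P_m(-\nabla)\varphi_\Sigma$, and
\begin{equation}\label{dens}
|P_m(-\nabla)\varphi_\Sigma|\le Cn^{-m/2}\varphi_{2\Sigma}.
\end{equation}

\emph{Proof of (iii).} The Fourier transform of $\nu_b$ vanishes outside $\Pi_b$, so \eqref{a2} and Fourier inversion give $\sup|\rho_s|\le Cn^{-s/2}$ for every $s$. With $s'=s+2d+2$, it follows that the integral of $(1+|x|)|\rho_{s'}|$ over $\{|x|\le n\}$ is $O(n^{-s/2})$. The integral over $\{|x|>n\}$ is $O(n^{-\infty})$, because $\law(W)$, $|\Psi_{s'}|$ and $\nu_b$ have bounded moments of all orders. By \eqref{dens}, replacing $s'$ by $s$ costs another $O(n^{-s/2})$.

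\emph{Proof of (i).} Let $\mu=\law(W)-\Psi_k$ and $D=\sup_{A\in\mathcal K}|\mu(A)|$. For $A\in\mathcal K$ and $h>0$, the sets
\[
A^h=\{x:\dist(x,A)\le h\},\qquad A^{-h}=\{x:\dist(x,A^c)>h\}
\]
are convex. The standard normal measure of $A^h\setminus A^{-h}$ is at most $C_dh$ \citep[Corollary~3.2]{BR}. By \eqref{dens} and a linear change of variables, $|\Psi_k|(A^{2h}\setminus A^{-2h})\le Ch$.

Choose $h=Cn^{-k/2}$ such that $\alpha:=\nu_b(\{|y|\le h\})\ge3/4$. If $|y|\le h$, then $A\subset A^h-y\subset A^{2h}$, and hence $\mu(A^h-y)\ge\mu(A)-Ch$. For all other $y$ we have $\mu(A^h-y)\ge-D$. Therefore
\[
\mu*\nu_b(A^h)\ge\alpha\mu(A)-Ch-(1-\alpha)D.
\]
In the same way, $A^{-2h}\subset A^{-h}-y\subset A$ for $|y|\le h$ gives
\[
\mu*\nu_b(A^{-h})\le\alpha\mu(A)+Ch+(1-\alpha)D.
\]
Taking the supremum over $A$ yields $(2\alpha-1)D\le\int|\rho_k|+Ch\le Cn^{-k/2}$.

\emph{Proof of (ii).} If $g$ is $1$-Lipschitz and $g(0)=0$, then
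\[
\Big|\int g\,d\mu\Big|\le\int|x|\,|\rho_k(x)|\,dx+|\mu|(\R^d)\int|y|\,\nu_b(dy)\le Cn^{-k/2}.
\]
Together with (i), this shows that $\delta$ differs by $O(n^{-k/2})$ from the corresponding distance between $\Psi_k$ and $\Psi_1$. It remains to show that the latter is of order $\gamma$. We may assume $k\ge2$.

The Fourier transform of $\Psi_k-\Psi_1$ is $P(\ii t)e^{-t^\top\Sigma t/2}$, where $P=P_1+\dots+P_{k-1}$. The polynomial $P$ equals $\sum_{r=3}^{k+1}\chi_r/r!$ plus a polynomial with coefficients $O(\gamma^2)$. This gives the upper bound $C\gamma$.

For the lower bound, let $\theta$ attain the maximum in the definition of $\gamma$. Some coefficient of $z\mapsto P(z\theta)$ has modulus at least $\gamma/(k+1)!-C\gamma^2\ge c\gamma$. The image of $\Psi_k-\Psi_1$ under $x\mapsto\theta\cdot x$ has Fourier transform $P(\ii z\theta)e^{-\varsigma^2z^2/2}$ with $\lambda_0\le\varsigma^2\le C$. Testing such a measure against all half-lines, or against all $1$-Lipschitz functions, defines a norm on the polynomials of degree at most $3k$ without constant term. This norm is equivalent to the largest modulus of a coefficient, and by scaling the equivalence is uniform in $\varsigma$. Hence both distances are at least $c\gamma$.
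\end{proof}

\section{Proof of Theorem~\ref{thm1}}

For a unit vector $\theta$, the variable $\theta\cdot W$ has the form
\begin{equation}\label{X}
X=\sum_{H\in\cH}n^{-v(H)/2}f_H,
\end{equation}
with canonical $f_H$ satisfying $\|f_H\|_q\le\sqrt d\,B_q$. A given set of $u$ vertices carries at most $2^{2^K}u^K$ patterns from $\cH$. Hence, to count tuples of patterns of a fixed length up to a constant factor, it suffices to count the possible vertex sets of their union.

\subsection{Estimates on cumulants}

For patterns $H_1,\dots,H_r$ and a vertex $x$ of their union, let $\mu_x$ be the number of indices $l$ with $x\in V(H_l)$. Call $e=\sum_x(\mu_x-2)$ the \emph{excess} of the tuple. The union has $\frac12(\sum_lv(H_l)-e)$ vertices. The next lemma is a quantitative form of \citet[Lemma~5]{JN}.

\begin{lemma}\label{excess}
Assume that the union of $H_1,\dots,H_r$ is connected and that each of its sites belongs to at least two of the $H_l$. Then $e\ge r-2$. If some site with more than one vertex belongs to at least three of the $H_l$, then $e\ge r-1$.
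\end{lemma}

\begin{proof}
List the vertices so that each but the first shares a site with an earlier one. Assign each index $l$ to the first listed vertex of $H_l$. The first vertex $x$ receives $\mu_x$ indices. A later vertex $x$ receives at most $\mu_x-2$, since at least two patterns contain both $x$ and an earlier vertex. Hence $r\le e+2$. For the second claim, start the list with two vertices of the given site. The second vertex $x$ then receives at most $\mu_x-3$ indices.
\end{proof}

\begin{lemma}\label{cum}
There is $A\ge1$, depending only on $K$, with the following property. If $r\ge2$ and $\|f_H\|_r\le B$ for all $H$, then the $r$th cumulant of \eqref{X} has modulus at most $(Ar)^{Ar}B^rn^{-(r-2)/2}$.
\end{lemma}

\begin{proof}
Expand by multilinearity. By the moment--cumulant formula and H\"older's inequality, the joint cumulant of $f_{H_1},\dots,f_{H_r}$ has modulus at most $r^rB^r$. It vanishes if some site belongs to only one $H_l$, since then every moment containing $f_{H_l}$ vanishes. By independence, it also vanishes if the tuple splits into two groups without a common site.

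In all other cases Lemma~\ref{excess} applies, so the union has $u\le\frac12\sum_lv(H_l)-\frac12(r-2)$ vertices. For given $v(H_1),\dots,v(H_r)$ and $u\le Kr$, there are at most $n^u(2^{2^K}(Kr)^K)^r$ tuples, each with the factor $n^{-\sum_lv(H_l)/2}$. Now sum over the at most $K^r\cdot Kr$ choices of these numbers.
\end{proof}

In particular, \eqref{a1} holds.

\subsection{Low frequencies}

\begin{lemma}\label{low}
There is $\eps>0$, depending only on $K$, such that for all $s,M\ge1$ and $|t|\le n^\eps$,
\[
\big|\E e^{\ii t\cdot W}-\hat\Psi_s(t)\big|\le Cn^{-s/2}(1+|t|)^{3s}e^{-t^\top\Sigma t/2}+Cn^{-M}.
\]
\end{lemma}

\begin{proof}
Write $t=T\theta$ with $|\theta|=1$ and $T\ge0$, and let $X=\theta\cdot W$. Define $\tilde X$ as in \eqref{X} from the canonical functions
\[
\tilde f_H=\prod_{\sigma\in H}(1-\E_\sigma)\big(f_H\,\mathrm I[|f_H|\le n^{1/12}]\big).
\]
Then $|\tilde f_H|\le Cn^{1/12}$. Since all moments of $f_H$ are bounded and $|\cH|\le Cn^K$, we have $\|X-\tilde X\|_q=O(n^{-\infty})$ for every $q$. Thus $\E e^{\ii TX}=\E e^{\ii T\tilde X}+O(n^{-\infty})$, and the cumulants $\tilde\chi_r$ of $\tilde X$ satisfy $\tilde\chi_r=\chi_r(\theta)+O(n^{-\infty})$ for each fixed $r$.

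Take $\eps=1/(100A)$ and $N=2\lceil n^{3\eps}\rceil$. Since $(r-2)/2\ge r/6$ for $r\ge3$, Lemma~\ref{cum} gives
\begin{equation}\label{tc}
|\tilde\chi_r|\le\big(C(AN)^An^{-1/12}\big)^r\le n^{-r/24},\qquad 3\le r\le N.
\end{equation}
Let $\Lambda(z)=\sum_{r=2}^N\tilde\chi_rz^r/r!$ and write $e^{\Lambda(z)}=\sum_{r\ge0}a_rz^r$. Then $a_r=\E\tilde X^r/r!$ for $r\le N$. As $\sqrt N\le n^{1/48}$, the bound \eqref{tc} gives $|\Lambda(z)|\le C_0N$ for complex $|z|\le\sqrt N$. By Cauchy's estimate, $|a_r|\le e^{C_0N}N^{-r/2}$. For large $n$ we have $T\le e^{-C_0-1}\sqrt N$, so that $|a_r|T^r\le e^{-r}$ for $r\ge N$. Since $N$ is even, Taylor's theorem yields
\[
\big|\E e^{\ii T\tilde X}-e^{\Lambda(\ii T)}\big|\le a_NT^N+\sum_{r\ge N}|a_r|T^r\le3e^{-N}.
\]

Fix an integer $r_0\ge\max\{s+1,48M\}$. By \eqref{tc}, the terms of $\Lambda(\ii T)$ with $r>r_0$ sum to $O(n^{-M})$. Hence
\[
\Lambda(\ii T)=-\tfrac12t^\top\Sigma t+\Gamma(1)+O(n^{-M}),\qquad\text{where}\quad\Gamma(w)=\sum_{r=3}^{r_0}w^{r-2}\frac{\chi_r(\ii t)}{r!}.
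\]
By \eqref{a1}, $\Gamma$ is bounded by a constant on the disc $|w|\le w_0:=n^{1/2}(1+T)^{-3}$, and $w_0\ge2$. The first $s$ Taylor coefficients of $e^{\Gamma}$ are $P_0(\ii t),\dots,P_{s-1}(\ii t)$. Cauchy's estimate therefore gives $|e^{\Gamma(1)}-\sum_{m<s}P_m(\ii t)|\le Cw_0^{-s}$, and the claim follows.
\end{proof}

\subsection{Decoupling at high frequencies}

\begin{lemma}\label{high}
Let $X$ be as in \eqref{X}. Assume that, for some $1\le j\le K$ and $\beta>0$,
\[
n^{-j}\sum_{H\in\cH:\,v(H)=j}\E f_H^2\ge\beta.
\]
Then there is $b_0\in(0,1]$, depending only on $d$, $K$, $\beta$ and $B_4$, such that for every $\eps>0$,
\[
\sup_{n^\eps\le T\le b_0n^{j/2}}\big|\E e^{\ii TX}\big|=O(n^{-\infty}).
\]
\end{lemma}

\begin{proof}
The idea is to reduce $TX$ to about $(\log n)^2$ conditionally independent terms of small constant size, each of which shrinks the characteristic function by a constant factor.

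The constant $b_0$ is fixed in Step~5. Let $m$ be the largest integer with $\tau:=T(m/n)^{j/2}\le b_0$, and let $L=\lceil(\log n)^2\rceil$. Then
\begin{equation}\label{par}
m\ge1,\qquad 2^{-j/2}b_0\le\tau\le b_0,\qquad m/n\le n^{-2\eps/K}.
\end{equation}

\smallskip\noindent\emph{Step 1: Choice of vertex sets.}
Each $H\in\cH$ with $v(H)=j$ is the image $a(J)$ of a connected pattern $J$ with $V(J)=[j]$ under an injection $a\colon[j]\to[n]$. So there is one such $J$ with $\sum_a\E f_{a(J)}^2\ge2\beta_1n^j$, where $\beta_1=\beta2^{-2^K-1}$. We claim that there are pairwise disjoint $m$-sets $V_i^\ell\subset[n]$, for $i\le j$ and $\ell\le L$, such that
\begin{equation}\label{good}
\sum_{a\in\cA_\ell}\E f_{a(J)}^2\ge\beta_1m^j,\qquad\text{where }\cA_\ell=V_1^\ell\times\dots\times V_j^\ell.
\end{equation}
Choose them for one $\ell$ at a time. At each stage at most $jLm=o(n)$ vertices have been used, so the average of $\E f_{a(J)}^2$ over the injections into the unused vertices is at least $\beta_1$. A uniformly random choice of $j$ disjoint $m$-sets of unused vertices satisfies \eqref{good} in expectation, so some choice satisfies it.

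Put $V^\ell=\bigcup_iV_i^\ell$ and $V^*=\bigcup_\ell V^\ell$. The vertices of $\bigcup_\ell V_i^\ell$ have \emph{type} $i$. A vertex or site is \emph{inner} if it meets $V^*$, and \emph{outer} otherwise.

\smallskip\noindent\emph{Step 2: Decoupling.}
For each site $\alpha\in J$, let $\cB_\alpha=\{a(\alpha):a\in\cA_1\cup\dots\cup\cA_L\}$. These sets of sites are disjoint, since the types occurring in $a(\alpha)$ determine $\alpha$. Let $\xi'$ be an independent copy of $\xi$. For $I\subset J$, let $\xi^I$ equal $\xi'$ on $\bigcup_{\alpha\in I}\cB_\alpha$ and $\xi$ elsewhere. Put
\[
\Delta f=\sum_{I\subset J}(-1)^{|I|}f(\xi^I).
\]
If $S,S',S''$ are independent and $S'$ is a copy of $S$, then the Cauchy--Schwarz inequality gives $|\E e^{\ii f(S,S'')}|^2\le\E e^{\ii(f(S,S'')-f(S',S''))}$. Applying this once for each $\cB_\alpha$, we get
\[
\big|\E e^{\ii TX}\big|^{2^{|J|}}\le\E e^{\ii T\Delta X}.
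\]
It therefore suffices to show that the right hand side is $O(n^{-\infty})$.

The functions $g_H=\Delta f_H$ are canonical in the independent variables $\eta_\sigma=(\xi_\sigma,\xi'_\sigma)$ and have bounded moments. Moreover, $g_H=0$ unless $H$ meets every $\cB_\alpha$, in which case $H$ has vertices of all $j$ types. Suppose that such an $H$ has exactly $j$ inner vertices $a_1,\dots,a_j$, with $a_i$ of type $i$. Its site in $\cB_\alpha$ must then be $a(\alpha)$, and since $J$ is connected, $a$ lies in a single $\cA_\ell$.

Let $\cH_\ell$ be the set of $H\in\cH$ such that $H\supset a(J)$ and $V(H)\cap V^*=\{a_1,\dots,a_j\}$ for some $a\in\cA_\ell$. We have shown that
\[
T\Delta X=\sum_{\ell=1}^LQ_\ell+R,
\]
where
\[
Q_\ell=T\sum_{H\in\cH_\ell}n^{-v(H)/2}g_H,\qquad
R=T\sum_{H:\,|V(H)\cap V^*|>j}n^{-v(H)/2}g_H.
\]

\smallskip\noindent\emph{Step 3: Moments.}
If $\E\{g_{H_1}\cdots g_{H_q}\}\ne0$, then every vertex of the union lies in at least two of the patterns. Suppose that $H_l$ has $u_l$ inner and $w_l$ outer vertices. There are then at most $C|V^*|^{\sum u_l/2}n^{\sum w_l/2}$ such tuples, each with the factor $T^qn^{-\sum(u_l+w_l)/2}$. For $R$ we have $u_l\ge j+1$, so \eqref{par} gives, for even $q$,
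\begin{equation}\label{R}
\E R^q\le CT^q\Big(\frac{jLm}{n}\Big)^{q(j+1)/2}\le CL^{q(j+1)/2}\Big(\frac mn\Big)^{q/2}\le Cn^{-q\eps/(2K)}.
\end{equation}
For $Q_\ell$ we have $u_l=j$, and the same count with $V^\ell$ in place of $V^*$ gives
\begin{equation}\label{Q4}
\E Q_\ell^4\le C_1\tau^4,
\end{equation}
where $C_1$ depends only on $d$, $K$ and $B_4$.

Let $\cF$ be generated by the $\eta_\sigma$ at outer sites. Apart from these, $Q_\ell$ involves only sites $\sigma$ with $\emptyset\ne\sigma\cap V^*\subset V^\ell$. Hence, given $\cF$, the $Q_\ell$ are independent and centred.

Let $Q_\ell^0=Tn^{-j/2}\sum_{a\in\cA_\ell}g_{a(J)}$, which is independent of $\cF$. Any other $H\in\cH_\ell$ strictly contains some $a(J)$. Being connected, it has an inner site $\sigma\notin a(J)$. This site lies in no $a'(J)$ with $a'\in\cA_\ell$, because the only inner vertices of $H$ are $a_1,\dots,a_j$. Integrating over $\eta_\sigma$ shows that $\E\{g_HQ_\ell^0\mid\cF\}=0$. Also, the $2^{|J|}$ terms of $\Delta f_{a(J)}$ are orthogonal. With \eqref{good}, we obtain the almost sure bound
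\begin{equation}\label{Q2}
\E\{Q_\ell^2\mid\cF\}\ge\E(Q_\ell^0)^2=2^{|J|}T^2n^{-j}\sum_{a\in\cA_\ell}\E f_{a(J)}^2\ge\beta_1\tau^2.
\end{equation}

\smallskip\noindent\emph{Step 4: The conditional fourth moment is concentrated.}
Let $G_\ell=\E\{Q_\ell^4\mid\cF\}$. Then $G_\ell-\E G_\ell$ is the sum, over quadruples $\bH=(H_1,\dots,H_4)\in\cH_\ell^4$, of $T^4n^{-\sum v(H_l)/2}h_{\bH}$, where
\[
h_{\bH}=\E\{g_{H_1}\cdots g_{H_4}\mid\cF\}-\E\{g_{H_1}\cdots g_{H_4}\}.
\]
Let $q$ be even, and suppose that $\E\{h_{\bH^1}\cdots h_{\bH^q}\}\ne0$. Then:
\begin{enumerate}
\item[(a)] each inner site of a quadruple lies in at least two patterns of that quadruple, as otherwise $h_\bH=0$;
\item[(b)] each outer site that occurs lies in at least two of the $4q$ patterns, as otherwise integration over this site gives zero;
\item[(c)] each quadruple shares an outer site with another quadruple, as the $h_\bH$ are centred functions of the variables at their outer sites.
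\end{enumerate}
We claim that each quadruple has an outer vertex $x$ with $\mu_x\ge3$, where $\mu_x$ refers to all $4q$ patterns. Take a member $H$ of the quadruple with a shared outer site $\sigma$ as in (c). Since $H$ is connected and has an inner site, it contains a chain $\sigma_0,\dots,\sigma_r=\sigma$ of consecutively intersecting sites in which only $\sigma_0$ is inner. By (a), $\sigma_0$ lies in a second member $H'$ of the quadruple. If $\sigma\in H'$, then any vertex of $\sigma$ will do. Otherwise let $\sigma_i$ be the first site of the chain that is not in $H'$. By (b) it lies in a third pattern, and any vertex of $\sigma_{i-1}\cap\sigma_i$ will do.

Thus the values $\mu_x\ge3$ at outer vertices add up to at least $q$. Since $\mu_x-2\ge\mu_x/3$ for these vertices, the outer vertices contribute at least $q/3$ to the excess. The union therefore has at most $\frac12\sum(v(H)-j)-q/6$ outer vertices, where the sum is over the $4q$ patterns. It has at most $2qj$ inner vertices, all in $V^\ell$. Consequently,
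\[
\E(G_\ell-\E G_\ell)^q\le CT^{4q}(m/n)^{2qj}n^{-q/6}=C\tau^{4q}n^{-q/6}.
\]
By \eqref{Q4} and Markov's inequality, the event
\[
\Omega_0=\{G_\ell\le(C_1+1)\tau^4\text{ for all }\ell\le L\}\in\cF
\]
satisfies $\Prob[\Omega_0^c]=O(n^{-\infty})$.

\smallskip\noindent\emph{Step 5: Conclusion.}
Fix $b_0\in(0,1]$ so small that $(C_1+1)^{1/2}b_0^2\le1$ and $(C_1+1)^{3/4}b_0\le\beta_1$. On $\Omega_0$ we then have $\E\{Q_\ell^2\mid\cF\}\le1$ and $\E\{|Q_\ell|^3\mid\cF\}\le\beta_1\tau^2$. Taylor's theorem, \eqref{Q2} and \eqref{par} give
\begin{equation}\label{shrink}
\big|\E\{e^{\ii Q_\ell}\mid\cF\}\big|\le1-\tfrac12\beta_1\tau^2+\tfrac16\beta_1\tau^2\le e^{-c}\qquad\text{on }\Omega_0.
\end{equation}
Let $Q=\sum_\ell Q_\ell$. For even $q$,
\begin{equation}\label{taylor}
\big|\E e^{\ii(Q+R)}\big|\le\sum_{r=0}^{q-1}\big|\E\{R^re^{\ii Q}\}\big|+\E R^q.
\end{equation}
The power $R^r$ is a linear combination of at most $Cn^{Kr}$ products $g_{H_1}\cdots g_{H_r}$, with coefficients at most $n^{Kr/2}$. The patterns in one product meet at most $Kq$ of the sets $V^\ell$. Given $\cF$, the $Q_\ell$ belonging to the remaining sets are independent of each other, of the product and of the other $Q_\ell$. By \eqref{shrink} and the Cauchy--Schwarz inequality,
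\[
\big|\E\{g_{H_1}\cdots g_{H_r}e^{\ii Q}\}\big|\le Ce^{-c(L-Kq)}+C\,\Prob[\Omega_0^c]^{1/2}=O(n^{-\infty}).
\]
Hence the sum in \eqref{taylor} is $O(n^{-\infty})$ for each fixed $q$. Since $q$ is arbitrary, \eqref{R} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
By Theorem~\ref{thm2} and Lemma~\ref{cum}, it remains to verify \eqref{a2}. Take $\eps$ from Lemma~\ref{low}. Take $b_0$ from Lemma~\ref{high} with $\beta=\lambda_0/d$, and put $b=b_0/\sqrt d$. By Lemma~\ref{low} with $M$ large, the region $|t|\le n^\eps$ contributes $O(n^{-s/2})$ to \eqref{a2}.

Now let $t\in\Pi_b$ with $|t|>n^\eps$, so that $\hat\Psi_s(t)=O(n^{-\infty})$. Choose $i$ with $|t_i|$ maximal, and put $j=k_i$, $\theta=t/|t|$ and $X=\theta\cdot W$. Let $\theta'$ be obtained from $\theta$ by setting to zero all coordinates $l$ with $k_l\ne j$. Then
\[
n^{-j}\sum_{v(H)=j}\E f_H^2=\Var(\theta'\cdot W)\ge\lambda_0\theta_i^2\ge\lambda_0/d,
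\qquad |t|\le\sqrt d\,|t_i|\le b_0n^{j/2}.
\]
Lemma~\ref{high} gives $\E e^{\ii t\cdot W}=O(n^{-\infty})$, uniformly in such $t$. As the volume of $\Pi_b$ is polynomial in $n$, \eqref{a2} follows.
\end{proof}

\section{Proof of Corollaries~\ref{cor1} and~\ref{cor2}}\label{sec6}

We regard a copy of $F_i$ on vertices from $[n]$ as the pattern formed by its edges. In the expansion of a joint moment or cumulant of the counts \eqref{count}, the tuples of excess $e$ contribute $O(n^{-e/2})$ in total.

\begin{proof}[Proof of Corollary~\ref{cor1}]
By Theorem~\ref{thm1}(ii) and \eqref{a1}, it suffices to show that all third moments $\E\{W_{i_1}W_{i_2}W_{i_3}\}$ are $O(n^{-1})$. Conditioning on $U$ shows that a triple of copies $(H_1,H_2,H_3)$ contributes only if every edge lies in at least two of them. The union is then connected, and $e\ge1$ by Lemma~\ref{excess}.

Suppose that $e=1$. Then one vertex $x$ lies in all three copies, and every other vertex lies in exactly two. Let $V_{ll'}$ consist of $x$ and the vertices that lie in exactly $H_l$ and $H_{l'}$. Every edge has an endpoint other than $x$, which is in some $V_{ll'}$. The edge then belongs to both $H_l$ and $H_{l'}$, so both of its endpoints are in $V_{ll'}$. Let $R_{ll'}$ be the subgraph of the union induced on $V_{ll'}$, rooted at $x$. We get
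\[
H_1=R_{13}\vee R_{12},\qquad H_2=R_{12}\vee R_{23},\qquad H_3=R_{23}\vee R_{13},
\]
and the $R_{ll'}$ are connected because the $H_l$ are. So the triple is cyclic. If there is no cyclic triple, only $e\ge2$ occurs, and the first claim follows.

Now consider a cyclic triple built from $R_1,R_2,R_3$. Its members have $2\sum_lv(R_l)-3$ vertices in total, which is impossible under (a). Two of the $R_l$ are either both single vertices or both larger. The first case contradicts $k\ge2$, and the second produces a cut vertex, which is impossible under (b).

Finally, suppose that all three members are isomorphic. Then the $R_l$ have the same number $h+1$ of vertices. In $R_l\vee R_{l'}$, the root is the only vertex whose removal leaves no component with more than $h$ vertices. The isomorphisms therefore preserve the root. Let $\mathcal R_l$ be the multiset of rooted isomorphism types of the branches of $R_l$, where a branch is a component of $R_l$ minus its root, with the root attached again. Then $\mathcal R_1+\mathcal R_2=\mathcal R_2+\mathcal R_3=\mathcal R_3+\mathcal R_1$, so the $R_l$ are isomorphic as rooted graphs. This is impossible under (c).
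\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The matrix $\Sigma$ is diagonal with a positive definite limit, so Theorem~\ref{thm1} applies. Write $\hat Y_H$ for the product of the centred indicators over the edges of $H$.

Suppose that $\hat Y_{H_1},\dots,\hat Y_{H_r}$ have a non-zero joint cumulant and that $e=r-2$. Then the tuple does not split into two edge-disjoint groups, and by Lemma~\ref{excess} every edge lies in exactly two copies. Conversely, for any tuple with these two properties, every proper non-empty sub-tuple covers some edge exactly once. Its joint cumulant therefore equals its joint moment, which is a positive power of $p(1-p)$. Hence there is no cancellation at the order $n^{-(r-2)/2}$. A joint cumulant of $W$ has exactly this order as soon as one such tuple of excess $r-2$ exists.

(i) Glue disjoint copies of $R_1,R_2,R_3$ at their roots. This gives such a tuple with $r=3$, so $\gamma\asymp n^{-1/2}$, and Theorem~\ref{thm1}(ii) applies.

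(ii) The upper bound is Corollary~\ref{cor1}(c). Write $F_1=R\vee S$, where both $R$ and $S$ have an edge. Glue two copies $R,R'$ of $R$ and two copies $S,S'$ of $S$ at their roots. Then $(R\vee S,\,S\vee R',\,R'\vee S',\,S'\vee R)$ is such a tuple with $r=4$. Since $k\ge3$, we get $\gamma\ge cn^{-1}$, while $n^{-k/2}=o(n^{-1})$.

(iii) Choose $i$ with $k_i=k$. As $p$ is rational, $W_i$ takes values in $h\mathbb Z$, where $h$ is a constant multiple of $n^{-k/2}$. The slab $\{0<x_i<h\}$ has probability zero under $\law(W)$. By \eqref{dens}, it has mass at least $ch$ under both $\Psi_1$ and $\Psi_k$. Similarly, the Lipschitz function $\dist(x_i,h\mathbb Z)$ gives $d_W\ge ch$. Now combine $\delta\ge cn^{-k/2}$ with Theorem~\ref{thm1}(ii).

(iv) Let $r\ge3$, and consider a tuple of complete graphs with non-zero joint cumulant. Suppose that a vertex $x$ lies in exactly two of them, say $H_1$ and $H_2$. Every edge at $x$ lies in both, so $H_1=H_2$. The centred indicator of one edge at $x$ has a uniform sign and occurs in no other $H_l$, and $|\hat Y_{H_1}|$ is constant. Hence $\hat Y_{H_1}=\hat Y_{H_2}$ is independent of $(\hat Y_{H_l})_{l\ge3}$, and the cumulant vanishes, a contradiction. So every vertex has $\mu_x\ge3$, and $e\ge\frac13\sum_lv(H_l)\ge k$. Thus $\gamma=O(n^{-k/2})$, and the claim follows from (iii).
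\end{proof}

Corollary~\ref{cor2} gives all entries in the last row of Table~\ref{tab} except for the four-cycle. For this graph, the upper bound is Corollary~\ref{cor1}. For the lower bound, all terms of the third moment are non-negative when $p=1/2$, and the three four-cycles of the complete bipartite graph on $2+3$ vertices form a contributing triple of excess $2$. Hence $\gamma\ge cn^{-1}$.

\end{document}
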